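\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\const}[1]{\mathsf{#1}}
\newcommand{\fst}{\const{fst}}
\newcommand{\snd}{\const{snd}}
\newcommand{\map}{\const{map}}
\newcommand{\set}{\const{set}}
\newcommand{\rel}{\const{rel}}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\gL}{\mathrel{\mathcal{L}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rw}{\rightsquigarrow}
\newcommand{\eps}{\varepsilon}

\title{The Bounded Natural Functors\\ among Equational Quotients of Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

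\begin{abstract}
Bounded natural functors (BNFs) are the type constructors through which datatypes and codatatypes may recurse in Isabelle/HOL.
Whether a quotient of lists is a BNF depends on one law, the subdistributivity of the relator, which amounts to weak preservation of pullbacks.
We determine all equational quotients of lists and of non-empty lists that satisfy this law.
In algebraic terms, we classify the varieties of monoids and of semigroups whose free functors weakly preserve non-empty pullbacks.
For semigroup equations with the same variables on both sides, the quotient is a BNF if and only if it can be axiomatized by equations that repeat no variable on the left.
No confluence hypothesis is needed.
The remaining semigroup theories that yield BNFs are described explicitly.
For monoids, the BNFs are lists, multisets, the one-element type, and the free functors of the completely regular varieties that contain the semilattices.
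As a consequence, the BNF property of a finitely axiomatized quotient of lists is decidable in polynomial time.
For non-empty lists, we prove it undecidable.
\end{abstract}

\section{Introduction}

Modular datatype definitions rest on type constructors that act on functions and relations as well as on types.
Isabelle/HOL captures this requirement in the notion of a bounded natural functor (BNF)~\cite{TPB12}.
The most demanding BNF law is \emph{subdistributivity}: the lifting of relations must respect relation composition.
Categorically, the law says that the functor weakly preserves pullbacks, which is also the standard hypothesis in the theory of coalgebraic bisimulation.

Many collection types arise from lists by imposing equations on concatenation.
The equation $xy\approx yx$ gives multisets, and adding $xx\approx x$ gives finite sets.
The equation $xyx\approx yx$ gives distinct lists, and $xx\approx x$ alone gives the free idempotent monoid.
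F\"urer, Lochbihler, Schneider, and Traytel~\cite{FLST22} developed the theory of quotients of BNFs and verified such examples individually.
Their method for subdistributivity asks for a suitable rewrite relation and a proof of its confluence, and they name better automation of this step as future work.

The underlying question is which equations produce a functor that weakly preserves pullbacks.
It has also been studied in category theory and universal algebra~\cite{CHJ14,Gum20,GF21}, with answers for particular classes such as semimodules, Mal'cev varieties, and lattices.
Gumm and Freese~\cite{GF21} remark that a classification of all varieties may be difficult.

In this article, we answer the question for all theories of one associative operation, with or without a unit.
Call an equation \emph{regular} if the same variables occur on both sides, and \emph{left-linear} if no variable is repeated on its left-hand side.
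It is easy to see that a regular theory can yield a BNF only if it has left-linear axioms.
For general signatures, this necessary condition is far from sufficient, because the axioms must also be confluent in a suitable sense.
Our main result is that associativity makes it sufficient.

\paragraph{Contributions}
We prove the following.
\begin{enumerate}
\item
A quotient of non-empty lists by regular equations is a BNF if and only if it has a left-linear axiomatization (Theorem~\ref{thm:regular}).
The proof uses neither normal forms nor finiteness of the free semigroups.
We complete the classification with an explicit description of the irregular theories that yield BNFs (Theorem~\ref{thm:irregular}).
\item
An equational quotient of lists is a BNF if and only if it is the type of lists, the type of multisets, the one-element type, or a quotient by regular equations that imply $x\approx x^{N+1}$ for some $N\ge1$ (Theorem~\ref{thm:monoid}).
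The last family has continuum many members.
\item
For a finite set of equations on lists, the BNF property can be decided in polynomial time by inspecting the occurrences of variables (Theorem~\ref{thm:count}).
\item
For a finite set of regular equations on non-empty lists, the BNF property is semidecidable but undecidable (Theorem~\ref{thm:undec}).
\end{enumerate}

\begin{exa}\label{ex:intro}
Let $\alpha\;\mathit{coll}$ be a quotient of $\alpha\;\mathit{list}$, and consider the declaration
\[
\texttt{datatype}\;\mathit{tree}=\const{Node}\;\mathit{nat}\;(\mathit{tree}\;\mathit{coll}).
\]
It requires $\mathit{coll}$ to be a BNF.
By our results, this is the case for the quotient by $x\approx x^{N+1}$, whatever $N$ is.
We may add any further regular equations, such as $xyxzx\approx xyzx$, and still obtain a BNF.
In contrast, $x^m\approx x^{m+N}$ never yields a BNF when $m\ge2$ and $N\ge1$, and neither does $xyx\approx xxy$.
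\end{exa}

\section{Background}

We identify types with non-empty sets and lists with words.
We write $c(u)$ for the \emph{content} of a word $u$, that is, its set of letters, $|u|$ for its length, and $u_i$ for its $i$th letter.
The empty word is $\eps$.
A word is \emph{linear} if no letter occurs twice in it.
Positions also serve as letters, and $\ell_m$ denotes the linear word $1\,2\cdots m$.
Functions on letters are applied to words letterwise.

\subsection{Bounded natural functors}

A unary BNF~\cite{TPB12} is a functor $F$, with action $\map_F$ on functions, together with a natural transformation $\set_F$ into the powerset functor whose values have bounded cardinality.
The value $\map_F\,f\,z$ must depend only on the restriction of $f$ to $\set_F\,z$.
The relator is given by
\[
\rel_F\,R=\{(\map_F\,\fst\,z,\;\map_F\,\snd\,z)\mid \set_F\,z\subseteq R\},
\]
and it must be subdistributive: $\rel_F\,R\bullet\rel_F\,S\subseteq\rel_F\,(R\bullet S)$, where $\bullet$ is relation composition.
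Lists and non-empty lists are BNFs.

We use the following case of the preservation theorem of F\"urer et al.~\cite[Sections 3.2 and 3.3]{FLST22}.
Let $F$ be a BNF for which $\set_F$ returns finite sets, and let $\sim$ be an equivalence relation preserved by $\map_F$.
Then $F/{\sim}$ is a BNF with the induced mapper, provided that
\begin{equation}\label{eq:subdist}
R\bullet S\neq\{\}\implies
\rel_F\,R\bullet{\sim}\bullet\rel_F\,S\;\subseteq\;{\sim}\bullet\rel_F\,(R\bullet S)\bullet{\sim}.
\end{equation}

\subsection{Equational quotients}

A \emph{semigroup theory} is a congruence $\sim$ on non-empty words that is closed under substituting non-empty words for letters.
A \emph{monoid theory} is defined in the same way, but admits $\eps$, so that substitutions may erase letters.
A theory applies uniformly to all alphabets.
The theory generated by a set $\cE$ of identities $s\approx t$ is the equivalence closure of the \emph{steps} $a\,\sigma(s)\,b\to a\,\sigma(t)\,b$, where $\sigma$ is a substitution and $a,b$ are possibly empty words.
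We write $Q\,X$ for the set of words over $X$ modulo $\sim$.
This is the free semigroup or monoid of the corresponding variety.
The theory \emph{yields a BNF} if $Q$ is a BNF with the letterwise mapper.

A theory is \emph{regular} if equivalent words have the same content.
It is \emph{left-linear} if it is generated by identities with linear left-hand sides.
It is \emph{completely regular} if $x\sim x^{N+1}$ for some $N\ge1$; this traditional term does not imply regularity.
A \emph{permutation identity} is an identity between two linear words with the same content.

\subsection{Semigroups}

We need a few standard facts~\cite{How95}.
Green's relation $u\gR v$ holds if $ua\sim v$ and $vb\sim u$ for some possibly empty words $a$ and $b$.
It is an equivalence relation preserved by substitutions and by multiplication on the left.
In a regular theory, $\cR$-related words have the same content, and $a$ and $b$ use no other letters.
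The relation $\cL$ is the mirror image of $\cR$, and $\cH=\cR\cap\cL$.

An element lies in a subgroup iff it satisfies $u\sim u^m$ for some $m\ge2$, provided that it has an idempotent power.
Its $\cH$-class is then a group.
Clifford's theorem states that a semigroup $T$ that is a union of groups has a homomorphism $\eta$ onto a semilattice whose fibers are completely simple semigroups.
In particular, $\eta(u)=\eta(v)$ implies $uv\gR u$ and $uv\gL v$.

\section{Equational Quotients of Lists}

We first reduce the BNF property to the existence of \emph{couplings} between equivalent words (Section~\ref{sec:couplings}).
The main task is to couple two words that are equivalent to a common linear word.
After removing letters that are fixed at either end, such words are either all linear or lie in a subgroup (Section~\ref{sec:groups}).
Inside a subgroup, it suffices to couple them up to $\cR$ and up to $\cL$ (Section~\ref{sec:onesided}).
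An induction over all theories at once then gives the main theorem (Section~\ref{sec:regular}).
Finally, we treat irregular theories (Section~\ref{sec:irregular}) and monoids (Section~\ref{sec:monoids}).

\subsection{Couplings}\label{sec:couplings}

For words $s$ and $t$, let $P(s,t)=\{(i,j)\mid s_i=t_j\}$.
A \emph{coupling} of $s$ and $t$ is a word $w$ over $P(s,t)\cup\{(0,0)\}$ such that
\[
\fst(w)\sim\ell_{|s|}\qquad\text{and}\qquad\snd(w)\sim\ell_{|t|}.
\]
If the theory is regular, the extra letter $(0,0)$ cannot occur in $w$.
The next lemma adapts known descriptions of weak pullback preservation~\cite{AGT10,GF21} to our setting.

\begin{lem}\label{lem:coupling}
For a semigroup or monoid theory, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The theory yields a BNF.
\item Let $f:X\to Z$ and $g:Y\to Z$ have a non-empty pullback $P=\{(x,y)\mid f\,x=g\,y\}$.
If $f(u)\sim g(v)$, then some word $w$ over $P$ satisfies $\fst(w)\sim u$ and $\snd(w)\sim v$.
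\item Any two equivalent words have a coupling.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (a).
Let $R$ be the graph of $f$, and let $S$ be the converse of the graph of $g$.
Then $([u],[f(u)])\in\rel_Q\,R$ and $([g(v)],[v])\in\rel_Q\,S$.
As $R\bullet S=P$, subdistributivity gives a $z\in Q(X\times Y)$ with projections $[u]$ and $[v]$ and with $\set_Q\,z\subseteq P$.
A retraction of $X\times Y$ onto $P$ leaves $z$ unchanged, so $z$ is represented by a word over $P$.
This proves (b).

Assume (b).
We verify~\eqref{eq:subdist}.
A pair in its left-hand side has the form $(\fst(u),\snd(v))$, where $u$ is a word over $R$, $v$ is a word over $S$, and $\snd(u)\sim\fst(v)$.
The pullback of $\snd$ on $R$ and $\fst$ on $S$ is non-empty because $R\bullet S$ is.
So (b) gives a word with letters $((x,y),(y,z))$.
Replacing each such letter by $(x,z)$ gives a word over $R\bullet S$ whose projections are equivalent to $\fst(u)$ and $\snd(v)$.
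This proves (a).

To derive (c) from (b), take $X=\{0,\dots,|s|\}$ and $Y=\{0,\dots,|t|\}$, with $f\,i=s_i$, $g\,j=t_j$, and $f\,0=g\,0$ a fresh letter.
To derive (b) from (c), take a coupling of $f(u)$ and $g(v)$.
Replace each letter $(i,j)\neq(0,0)$ by $(u_i,v_j)$, and replace $(0,0)$ by a fixed element of $P$.
\end{proof}

\begin{exa}[Example~\ref{ex:intro} continued]
Modulo $xx\approx x$, the word $(1,1)(2,1)$ couples $xx$ and $x$.
Modulo $xx\approx xxx$, the words $\ell_2$ and $\ell_3$ are alone in their classes.
A coupling of $xx$ and $xxx$ would thus have both length $2$ and length $3$.
\end{exa}

Write $s\rw r$ if there are a word $p\sim\ell_{|s|}$ and a function $h$ on letters with $h(\ell_{|s|})=s$ and $h(p)=r$.
A coupling of $s$ and $t$ provides a word $r$ with $s\rw r$ and $t\rw r$: replace $(i,j)$ by $s_i=t_j$, and $(0,0)$ by any letter.
In a regular theory, the converse holds as well.
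Indeed, the two words $p$ witnessing $s\rw r$ and $t\rw r$ have the same length, and zipping them gives a coupling.

\subsection{Words that lie in groups}\label{sec:groups}

Throughout Sections~\ref{sec:groups} to~\ref{sec:regular}, $\sim$ is a regular semigroup theory.
We say that it has \emph{group length} $n$ if $\ell_n\sim\ell_n^{\,N+1}$ for some $N\ge1$.
We may take $N\ge2$.
Words of length at least $n$ are then called \emph{long}.
Every long word $u$ satisfies $u\sim u^{N+1}$.
Its $\cH$-class is therefore a group with identity $u^N$, in which the inverse of $g$ is $g^{N-1}$.
Group length $1$ is the same as complete regularity.

\begin{lem}\label{lem:absorb}
Let $\sim$ have group length $n$.
If $u$ is long and $c(v)\subseteq c(u)$, then $uv\gR u$ and $vu\gL u$.
\end{lem}

\begin{proof}
The classes of long words form an ideal $T$ that is a union of groups.
Let $\eta$ be the homomorphism from Clifford's theorem, and order its semilattice so that products are meets.
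Let $t$ be long and $s$ arbitrary.
From $t\sim t\,t^N\sim t^N t$ we get $\eta(st)=\eta(st)\eta(t)$ and $\eta(ts)=\eta(t)\eta(ts)$.
Both values therefore equal $\eta(tst)$, so
\[
\eta(st)=\eta(ts)\le\eta(t).
\]
Now let $u=axb$ with a letter $x$.
Then
\[
\eta(u)=\eta(u\,axb\,u)\le\eta(uax)=\eta(xua)\le\eta(xu)=\eta(ux)\le\eta(u).
\]
By induction on $|v|$, we obtain $\eta(uv)=\eta(u)$.
The same holds with $u^N$ in place of $u$, so $\eta(u^Nv)=\eta(u)$.
Hence $uv\sim u\cdot u^Nv\gR u$.
The second claim is the mirror image.
\end{proof}

The next lemma is a form of known results on varieties of finite degree (Section~\ref{sec:related}).
We include a direct proof.

\begin{lem}\label{lem:group}
Suppose that $\ell_n$ is equivalent to
\begin{enumerate}[label=(\roman*)]
\item a word that is not linear,
\item a word in which the letter $1$ occurs at a position other than the first, and
\item a word in which the letter $n$ occurs at a position other than the last.
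\end{enumerate}
Then $\sim$ has group length $n$.
\end{lem}

\begin{proof}
Let $p$ be the word from (i).
By regularity, $|p|>n$.
Hence $x^n\sim x^{|p|}$, and so $x^N\sim x^{2N}$ for some $N$.
Moreover, repeated use of $\ell_n\sim p$ shows that $\ell_n$ is equivalent to arbitrarily long words.

\emph{First, $\ell_n$ is equivalent to a word with an idempotent factor.}
If $p=\ell_n q$, then $\ell_n\sim\ell_nq^N$ and we are done.
Otherwise, consider the first position at which the two words differ, and write
\[
\ell_n=\pi\,x\,\zeta,\qquad p=\pi\,q\,x\,p',
\]
where $x$ is a letter and $q$ is a non-empty word without $x$.
By the pigeonhole principle, every sufficiently long word over $\{1,\dots,n\}$ has a factor
\[
\pi'\,a_1\,\zeta'\,a_2\,\zeta'\cdots a_N\,\zeta'
\]
with $|\pi'|=|\pi|$, $|\zeta'|=|\zeta|$, and all $a_i$ non-empty.
Substitute the letters of $\pi'$ and $\zeta'$ for those of $\pi$ and $\zeta$.
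This turns $q$ into a fixed word $q'$.
Substituting any non-empty word $a$ for $x$ shows that $\pi'a\zeta'$ is equivalent to a word beginning with $\pi'q'a$.
Apply this with $a=a_1\zeta'\cdots\zeta'a_N$, then with $a=q'a_1\zeta'\cdots\zeta'a_{N-1}$, and so on.
After $N$ applications, the idempotent factor $(q')^N$ has appeared.

\emph{Second, if $e$ is idempotent, then $ye$ and $ey$ lie in subgroups for every word $y$.}
Substitute $ye$ for the letter $1$ and $e$ for all other letters in the identity from (ii).
If its right-hand side begins with $1$, we get $ye\sim(ye)^m$ with $m\ge2$, as required.
Otherwise, we get $ye\sim e(ye)^m$, so $e$ is a two-sided identity for $ye$.
In that case, substitute $ye$ for a repeated letter of $p$ and $e$ for the other letters.
This again gives $ye\sim(ye)^{m'}$ with $m'\ge2$.
The claim for $ey$ follows symmetrically from (iii).

By the first part, $\ell_n\sim aeb$ with $e$ idempotent, and we may take $b$ non-empty.
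By the second part, $eb$ lies in a subgroup, with identity $f$ say.
Then $\ell_n\sim\ell_nf$, which lies in a subgroup by the second part again.
\end{proof}

\subsection{One-sided couplings}\label{sec:onesided}

In this subsection, $\sim$ has group length $n$.
An \emph{$\cR$-coupling} of $s$ and $t$ is a word $w$ over $P(s,t)$ with $\fst(w)\gR\ell_{|s|}$ and $\snd(w)\gR\ell_{|t|}$.
An $\cL$-coupling is defined in the same way.
One coupling of each kind determines the right $\cH$-classes.
The remaining error lies in a group, where Gumm's argument for Mal'cev varieties~\cite{Gum20} removes it.

\begin{lem}\label{lem:malcev}
If two equivalent long words have an $\cR$-coupling and an $\cL$-coupling, then they have a coupling.
\end{lem}

\begin{proof}
Let $s\sim t$ have lengths $m$ and $k$, an $\cR$-coupling $w_1$, and an $\cL$-coupling $w_2$.
Let $G_1$ and $G_2$ be the $\cH$-classes of $\ell_m$ and $\ell_k$.
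The projections of $w_1$ and $w_2$ contain all letters of $\ell_m$ or $\ell_k$, respectively, and are therefore long.
By Lemma~\ref{lem:absorb}, the projections of $w_1w_2$ lie in $G_1$ and $G_2$.
Hence the projections of $e=(w_1w_2)^N$ are the identities of these groups.
By the same lemma, the projections of $eae$ lie in $G_1$ and $G_2$ for every word $a$ over $P(s,t)$.

For each letter $z$ of $s$, choose positions $i(z)$ and $j(z)$ at which $z$ occurs in $s$ and $t$.
Define three words over $P(s,t)$:
\begin{align*}
a&=(1,j(s_1))\cdots(m,j(s_m)),\\
b&=(i(s_1),j(s_1))\cdots(i(s_m),j(s_m)),\\
d&=(i(t_1),1)\cdots(i(t_k),k).
\end{align*}
Their projections satisfy
\[
\fst(a)=\ell_m,\quad \fst(b)=i(s)\sim i(t)=\fst(d),\quad \snd(a)=\snd(b),\quad\snd(d)=\ell_k.
\]
Put $w=(eae)(ebe)^{N-1}(ede)$.
In $\fst(w)$, the last two factors are mutually inverse in $G_1$, so $\fst(w)\sim\ell_m$.
In $\snd(w)$, the first two factors are mutually inverse in $G_2$, so $\snd(w)\sim\ell_k$.
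\end{proof}

An $\cR$-coupling can be extended by letters that have already occurred.

\begin{lem}\label{lem:extend}
Let $s'$ and $t'$ be long prefixes of $s$ and $t$, and let all four words have the same content.
If $s'$ and $t'$ have an $\cR$-coupling, then so do $s$ and $t$.
\end{lem}

\begin{proof}
By induction and symmetry, it suffices to treat $t=t'$ and $s=s'z$ with a letter $z$.
Let $w$ be an $\cR$-coupling of $s'$ and $t'$, and let $m=|s'|$.
There is a possibly empty word $b$ over $\{1,\dots,m\}$ with $\fst(w)\,b\sim\ell_m$.
Since $c(s')=c(t')$, we have $b=\fst(b')$ for a word $b'$ over $P(s',t')$.
Choose $j$ with $t_j=z$, and put $w'=w\,b'\,(m+1,j)$.
Then $\fst(w')\sim\ell_{m+1}$, and $\snd(w')\gR\snd(w)$ by Lemma~\ref{lem:absorb}.
\end{proof}

We will match the first occurrences of letters one by one.
This can fail only if two $\cR$-related words disagree about which letter appears last for the first time.
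The next two lemmas show that $\cR$ is then very coarse.
For $0\le k\le n$, say that \emph{$k$ letters determine $\cR$} if any two long words with the same content and the same first $k$ letters are $\cR$-related.

\begin{lem}\label{lem:collapse}
Suppose that $ay\gR bz$ for distinct letters $y\notin c(a)$ and $z\notin c(b)$.
Then $n$ letters determine $\cR$.
\end{lem}

\begin{proof}
Let $uv$ and $uv'$ have the same content, where $|u|=n$.
Put $e=u^N$, $g=(eve)^N$, and $h=(ev'e)^N$.
Then $g$ and $h$ are idempotents with the same content, and $e$ is a two-sided identity for both.
By regularity, $z\in c(a)$ and $y\in c(b)$.
Substituting $g$ for $y$, $h$ for $z$, and $e$ for all other letters therefore gives $hg\gR gh$.
By Lemma~\ref{lem:absorb}, $hg\gR h$ and $gh\gR g$.
So $g\gR h$, and hence $ug\gR uh$.
Finally, $uv\gR uve\sim u\,eve\gR ug$, and likewise $uv'\gR uh$.
\end{proof}

\begin{lem}\label{lem:prefix}
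Suppose that $n$ letters determine $\cR$ and that $\pi\,x\,s\gR\pi\,q\,x\,t$.
Here $x$ is a letter, $\pi x$ is linear, $|\pi|<n$, and $q$ is a non-empty word without $x$.
Then $|\pi|$ letters determine $\cR$.
\end{lem}

\begin{proof}
Fix a finite set $C$ of letters, a letter $o\in C$, and a word $\pi'$ over $C$ of length $|\pi|$.
Let $A$ be any long word with content $C$.
Substitute the letters of $\pi'$ for those of $\pi$, the word $A$ for $x$, and $o$ for all other letters.
This turns $q$ into a non-empty word $q'$ that does not depend on $A$.
By Lemma~\ref{lem:absorb}, we may discard the images of $s$ and $t$, so $\pi'A\gR\pi'q'A$.

The word $q'A$ is again long with content $C$.
Iterating gives $\pi'A\gR\pi'(q')^nA$.
The first $n$ letters of the last word do not depend on $A$, so all the words $\pi'A$ are $\cR$-related.
Every long word $u$ with content $C$ and prefix $\pi'$ is $\cR$-related to $uu$, which has this form.
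\end{proof}

\subsection{Regular theories}\label{sec:regular}

Every regular theory $\sim$ gives rise to two derived relations on non-empty words:
\[
a\sim_0b\iff ay\gR by,\qquad\qquad a\sim_1b\iff ya\sim yb.
\]
Here $y$ is a letter that occurs in neither $a$ nor $b$, and its choice does not matter.
Both relations are regular theories that contain $\sim$.
Indeed, they are closed under substitutions, which we extend by sending $y$ to a fresh letter.
The relation $\sim_0$ is preserved by left multiplication because $\cR$ is.
It is preserved by right multiplication with $u$, as substituting $uy$ for $y$ shows.
For $\sim_1$, multiply on the right, or substitute $yu$ for $y$.

We can now construct the couplings.

\begin{prop}\label{prop:key}
Let $s\sim r\sim t$ in a regular semigroup theory.
If $r$ is linear or the theory is completely regular, then $s$ and $t$ have a coupling.
\end{prop}

\begin{proof}
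We use induction on the size of $c(r)$, for all regular theories simultaneously.
We begin with three cases in which $r$ is linear.

\emph{Case 1: Every word equivalent to $r$ is linear.}
Then each letter $z$ of $r$ occurs at a unique position $i(z)$ of $s$ and at a unique position $j(z)$ of $t$.
Replace each letter $z$ of $r$ by $(i(z),j(z))$.
The result is a coupling, because $i(r)\sim i(s)=\ell_{|s|}$ and $j(r)\sim j(t)=\ell_{|t|}$.

\emph{Case 2: Case 1 does not apply, and in every word equivalent to $r$, the first letter $x$ of $r$ occurs only at the first position.}
Then $|r|\ge2$.
So $s=xs_0$, $r=xr_0$, and $t=xt_0$ with non-empty words $s_0,r_0,t_0$ that do not contain $x$.
Hence $s_0\sim_1r_0\sim_1t_0$.
The induction hypothesis gives a coupling of $s_0$ and $t_0$ for $\sim_1$.
Increase all positions in it by one and prepend $(1,1)$.
The result is a coupling of $s$ and $t$ for $\sim$.

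\emph{Case 3} is the mirror image of Case 2.

\emph{The remaining case.}
If $\sim$ is completely regular, put $n=1$.
Otherwise, $r$ is linear and we put $n=|r|$.
Then $\sim$ has group length $n$; in the second situation, this follows from Lemma~\ref{lem:group} because Cases 1 to 3 do not apply.
Every word with content $c(r)$ is long.
By Lemma~\ref{lem:malcev} and left--right symmetry, it suffices to find an $\cR$-coupling of $s$ and $t$.

Let $s'$, $r'$, and $t'$ be the shortest prefixes of $s$, $r$, and $t$ with content $c(r)$.
By Lemma~\ref{lem:absorb}, they are $\cR$-related to each other.
The last letter of each occurs only once in it.
By Lemma~\ref{lem:extend}, it suffices to find an $\cR$-coupling of $s'$ and $t'$.

Suppose first that the three prefixes end in the same letter $z$.
If $c(r)=\{z\}$, then $s'=t'=z$ and $(1,1)$ is a coupling.
Otherwise, $s'=s_0z$, $r'=r_0z$, and $t'=t_0z$ with $s_0\sim_0r_0\sim_0t_0$ and $c(r_0)=c(r)\setminus\{z\}$.
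If $r$ is linear, so is $r_0$.
If $\sim$ is completely regular, so is $\sim_0$.
The induction hypothesis thus gives a coupling $w_0$ of $s_0$ and $t_0$ for $\sim_0$.
By the definition of $\sim_0$, the word $w_0\,(|s'|,|t'|)$ is an $\cR$-coupling of $s'$ and $t'$.

Suppose now that two of the prefixes end in different letters.
By Lemma~\ref{lem:collapse}, $n$ letters determine $\cR$.
Let $k\le n$ be maximal such that $s'$, $r'$, and $t'$ agree on their first $k$ letters.
We claim that $k$ letters determine $\cR$.
For $k=n$, there is nothing to show.
For $k<n$, let $\pi x$ be the prefix of $r'$ of length $k+1$, which is linear by the choice of $n$.
One of $s'$ and $t'$ has a letter other than $x$ at position $k+1$, and it contains $x$ further to the right.
So Lemma~\ref{lem:prefix} proves the claim.

Let $w$ consist of $(1,1)\cdots(k,k)$ followed by all elements of $P(s',t')$ in any order.
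Since $c(s')=c(t')$, the word $\fst(w)$ has the same content as the long word $\ell_{|s'|}$.
It also has the same first $k$ letters, so $\fst(w)\gR\ell_{|s'|}$.
In the same way, $\snd(w)\gR\ell_{|t'|}$.
\end{proof}

This leads to our main theorem.

\begin{thm}[Classification of regular theories]\label{thm:regular}
Let $\sim$ be the semigroup theory generated by a set $\cE$ of regular identities.
The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item The theory yields a BNF.
\item The two sides of each identity in $\cE$ have a coupling.
\item The theory is left-linear.
\end{enumerate}
These conditions hold whenever the theory is completely regular.
\end{thm}

\begin{proof}
Lemma~\ref{lem:coupling} shows that (1) implies (2).
If $w$ couples $s$ and $t$, then $s\approx t$ follows from the left-linear identities $\ell_{|s|}\approx\fst(w)$ and $\ell_{|t|}\approx\snd(w)$, which belong to the theory.
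So (2) implies (3).

Assume (3).
The relation $\rw$ is reflexive and contained in $\sim$.
It is also transitive.
To see this, let $p\sim\ell_m$ and $p'\sim\ell_{|p|}$; substituting $p_i$ for each letter $i$ turns $p'$ into a word equivalent to $p$, and hence to $\ell_m$.

Consider a step $a\,\sigma(\ell)\,b\to a\,\sigma(p)\,b$ for a generating identity $\ell\approx p$ with $\ell$ linear.
Give distinct names to all occurrences of letters in $a\,\sigma(\ell)\,b$.
The step can still be performed on the resulting linear word, because $\ell$ is linear.
Hence the step belongs to $\rw$, and $\sim$ is the equivalence closure of $\rw$.

Now let $r\rw s$ and $r\rw t$.
Then $s=h(p)$ and $t=h(p')$, where $h(i)=r_i$ and $p\sim\ell_{|r|}\sim p'$.
By Proposition~\ref{prop:key}, $p$ and $p'$ have a coupling.
It is also a coupling of $s$ and $t$, so these words have a common $\rw$-reduct.
Thus $\rw$ is a confluent preorder.
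Any two equivalent words therefore have a common reduct, and hence a coupling.
Lemma~\ref{lem:coupling} gives (1).

The last claim follows from Proposition~\ref{prop:key} with $r=s$.
\end{proof}

\begin{exa}
Each of $xy\approx xxy$, $xyz\approx xyxz$, and $xyz\approx zyxy$ yields a BNF, and so does any combination of them.
The theory generated by $xy\approx xxy$ and $xyy\approx yxx$ does not.
If the last letter of a word occurs only once, then every step keeps it last and unique.
A coupling of $xyy$ and $yxx$ would therefore end in $(3,3)$, although the third letters differ.
\end{exa}

\begin{exa}\label{ex:limits}
Both associativity and regularity are needed for (3) to imply (1).
Consider terms over free symbols, modulo $f(x,y)\approx g(x,x,y)$ and $f(x,y)\approx h(x,y,y)$.
The terms $g(1,2,3)$ and $h(1,2,3)$ are alone in their classes.
A coupling of $g(x,x,y)$ and $h(x,y,y)$ would thus have both $g$ and $h$ at its root.

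Next, consider words modulo $xyz\approx xx$ and $xyz\approx yy$.
Then $xx\sim yy$, but $P(xx,yy)$ is empty and $\ell_2$ is alone in its class.
Again there is no coupling.
\end{exa}

\subsection{Irregular theories}\label{sec:irregular}

A semigroup theory that is not regular can yield a BNF only by retaining boundedly many letters of each word.

\begin{thm}[Classification of irregular theories]\label{thm:irregular}
An irregular semigroup theory yields a BNF if and only if there are numbers $d\ge1$ and $0\le a,b\le d$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Two words of length at least $d$ are equivalent iff they agree on their first $a$ and their last $b$ letters.
\item Two equivalent words of length less than $d$ form an instance of a permutation identity of the theory, with letters substituted for letters.
\item Either no word or every word of length at least $d$ is equivalent to a word of length less than $d$.
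\end{enumerate}
\end{thm}

\begin{proof}
Assume (i) to (iii).
We check Lemma~\ref{lem:coupling}(b) for $f(u)\sim g(v)$.
By (iii), we may assume that $u$ and $v$ both have length less than $d$, or both have length at least $d$.
In the first case, (ii) lets us permute $u$ within its class so that $f(u)=g(v)$, and we zip the two words.
In the second case, we zip the first $a$ letters, insert $d$ copies of an element of $P$, and zip the last $b$ letters.
The result has the required projections by (i).

Conversely, assume that the theory yields a BNF.
Take $s\sim t$ with some $s_i\notin c(t)$, and let $m=|s|$.
A coupling shows that $\ell_m$ is equivalent to a word without the letter $i$.
So we may replace $i$ in $\ell_m$ by any non-empty word without changing the class.
In particular, the class of a word of length at least $m$ depends only on its first $i-1$ and last $m-i$ letters.

Choose $a$ and $b$ with $a+b$ minimal such that, for some $L>a+b$, words of length at least $L$ are equivalent whenever they agree on their first $a$ and last $b$ letters.
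Let $d$ be the least number such that $\ell_d$ is equivalent to a longer word.
We claim:
\begin{equation}\label{eq:ends}
\text{if $\ell_n\sim p\neq\ell_n$, then $\ell_n$ and $p$ share a prefix of length $a$ and a suffix of length $b$.}
\end{equation}
Let $\pi$ be their longest common prefix.
Append $y\,\ell_n$ to both words, with $y$ fresh.
This gives an identity $\pi\,x\,s'\sim\pi\,q\,x\,t'$ in which $\pi x$ is linear and $q$ is a non-empty word without the letter $x$.
Let $\pi'$ be any word of length $|\pi|$, and let $A$ and $B$ have length at least $L$.
Let $\sigma$ send $\pi$ letterwise to $\pi'$, $x$ to $A$, and all other letters to a fixed letter.
Then $q'=\sigma(q)$ depends only on $\pi'$, and
\[
\pi'AB\sim\pi'A\,\sigma(s')\,B\sim\pi'q'A\,\sigma(t')\,B\sim\pi'q'AB.
\]
Iterating gives $\pi'AB\sim\pi'(q')^LAB$.
So the class of a sufficiently long word depends only on its first $|\pi|$ and last $b$ letters.
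Minimality gives $|\pi|\ge a$.
The argument for suffixes is symmetric, and \eqref{eq:ends} follows.

By~\eqref{eq:ends}, $a,b\le d$.
Moreover, if $s\rw r$ and $|s|\ge d$, then $s$ and $r$ agree on their first $a$ and last $b$ letters.
Since equivalent words have a common reduct, this proves the ``only if'' part of (i).
For the ``if'' part, note that every word of length at least $d$ has a longer reduct.
Hence it can be rewritten until its length is at least $L$.

Let $n<d$ and $p\sim\ell_n$.
Then $|p|\le n$.
Moreover, $p$ contains every letter $i$ of $\ell_n$, since otherwise substituting $ii$ for $i$ would give a longer word equivalent to $\ell_n$.
So $p$ is a permutation of $\ell_n$.
Passing through a common reduct now proves (ii).

For (iii), let $s\sim t$ with $|s|<d\le|t|=m$.
A common reduct has length $|s|$, so $\ell_m\sim p$ for some $p$ with $|p|<d$.
Some letter $i$ of $\ell_m$ is missing from $p$, and can therefore be changed without changing the class of $\ell_m$.
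By (i), $a<i\le m-b$.
Hence $m>a+b$, and by (i) every word of length at least $d$ is equivalent to a word of length $m$.
That word is in turn equivalent to a word of length $|p|$.
\end{proof}

The BNFs in Theorem~\ref{thm:irregular} are thus finite sums of functors $X^k/G$ with permutation groups $G$.
For example, the theory generated by $x\approx xx$ and $xyz\approx xz$ has $a=b=d=1$ and yields the type of pairs.

\subsection{Lists}\label{sec:monoids}

In a monoid theory, letters can be erased.
This makes the classification fully explicit.

\begin{thm}[Classification of monoid theories]\label{thm:monoid}
A monoid theory yields a BNF if and only if it is one of the following:
\begin{enumerate}[label=(\alph*)]
\item equality of words;
\item the theory generated by $xy\approx yx$;
\item the theory that relates all words;
\item a regular theory in which $x\sim x^{N+1}$ for some $N\ge1$.
\end{enumerate}
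\end{thm}

\begin{proof}
Suppose that the theory is irregular.
Erasing letters in an irregular identity gives $x^m\sim\eps$ for some $m\ge1$.
A coupling of these two words can only use the letter $(0,0)$, so it gives $\ell_m\sim0\cdots0$.
Erasing all letters except $1$ yields $1\sim\eps$, and we are in case (c).
Conversely, in case (c), the empty word couples any two words.

Suppose that the theory is regular.
Then $\eps$ is alone in its class.
The restriction to non-empty words is a regular semigroup theory with the same couplings.
By Theorem~\ref{thm:regular}, the theories in (a), (b), and (d) yield BNFs.

Conversely, if a regular theory yields a BNF, then its restriction is generated by identities $\ell\approx p$ with $\ell$ linear.
If some such $p$ has a repeated letter, erasing the other letters gives (d).
Otherwise, all generators are permutation identities.
If they are all trivial, we have (a).
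If not, erasing letters gives $xy\sim yx$, which implies all permutation identities, and we have (b).
\end{proof}

Case (d) contains finite sets, distinct lists, and every other non-trivial theory of idempotent monoids.
It also contains the theory formed by the regular identities of any variety of groups of finite exponent.
Distinct varieties give distinct theories, since a law can be written as $u\approx u^N$ for a positive word $u$ and a common exponent $N$.
There are continuum many such varieties~\cite{Ols70}, so case (d) has continuum many members.

\section{Automation}

We now ask whether a proof assistant can recognize BNFs from a finite set of axioms.
The answer differs sharply between lists and non-empty lists.

\subsection{A decision procedure for lists}

Let $\cE$ be a finite set of monoid identities.
For each identity $s\approx t$ in $\cE$ and each letter $x$ of $st$, form the pair $(i,j)$ consisting of the numbers of occurrences of $x$ in $s$ and in $t$.
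We call these the \emph{count pairs} of $\cE$.

\begin{thm}\label{thm:count}
The monoid theory generated by $\cE$ yields a BNF if and only if one of the following holds.
\begin{enumerate}[label=(\arabic*)]
\item Some count pair contains $0$, and the differences $i-j$ of all count pairs have greatest common divisor $1$.
\item No count pair contains $0$, and some count pair is $(1,k)$ or $(k,1)$ with $k\ge2$.
\item All count pairs have equal components. In addition, either every identity in $\cE$ has identical sides, or some identity has two letters that occur exactly once on each side and in opposite orders.
\end{enumerate}
In particular, the property is decidable in polynomial time.
\end{thm}

\begin{proof}
Erasing letters gives $x^i\sim x^j$ for every count pair $(i,j)$.
We compare with Theorem~\ref{thm:monoid}.

Suppose that some count pair contains $0$.
Then the theory is irregular, $x$ is invertible, and $x^g\sim\eps$ for the greatest common divisor $g$ of the differences.
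The cyclic group of order $g$ satisfies $\cE$.
So the theory relates all words iff $g=1$.

Otherwise, the theory is regular.
If (2) holds, it is completely regular.
If (2) fails, the monoid $\{1,a,0\}$ with $a^2=0$ satisfies $\cE$, but no identity $x\approx x^{N+1}$.
The theory then yields a BNF iff it is equality or is generated by commutativity.
Both require all count pairs to have equal components.

Under that assumption, the theory is equality iff all identities in $\cE$ have identical sides.
It is generated by commutativity iff $xy\sim yx$.
If two letters as in (3) exist, erasing the others gives $xy\sim yx$.
If they do not exist, no step changes the word $xy$.
Indeed, the letters that such a step does not erase occur once on each side of its identity, and in the same order.
\end{proof}

\subsection{Undecidability for non-empty lists}

For regular semigroup identities, Theorem~\ref{thm:regular} provides a complete proof method: search for one coupling per axiom.
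No algorithm can tell when to abandon this search.

\begin{thm}\label{thm:undec}
The set of finite sets of regular semigroup identities that yield a BNF is recursively enumerable but undecidable.
\end{thm}

We reduce from a word problem.
Olshanskii~\cite[Corollary 1.4]{Ols20} showed that for every sufficiently large odd $\nu$, there is a two-generator group with undecidable word problem that is finitely presented in the variety of groups of exponent $\nu$.
The first examples of this kind, for composite exponents, are due to Kharlampovich~\cite{Kha95}.
Fix such a group $H$ for a prime $\nu>11$, with generators $h_1,h_2$ and a finite set $\Lambda$ of relators.
A group word $w$ is thus trivial in $H$ iff $w(g_1,g_2)=1$ for all elements $g_1,g_2$ that satisfy $\Lambda$ in a group of exponent dividing $\nu$.

Identities must hold for all values of their variables, whereas $\Lambda$ speaks only about $h_1$ and $h_2$.
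We therefore attach tags to these generators and build a word that tests for the tags.
Let $M=\mathbb F_{11}[H]$ be the additive group of the group algebra, and put
\[
K=M\rtimes(H\times\mathbb F_{11}^{*}),\qquad N=110\,\nu.
\]
Here $H$ acts by right multiplication and $\mathbb F_{11}^*$ by scalars.
The exponent of $K$ divides $N$.
The \emph{tag} of an element of $K$ is its component in $\mathbb F_{11}^*$.
Put $\kappa_0=1$, $\kappa_1=(h_1,2)$, and $\kappa_2=(h_2,8)$, and let
\[
\Gamma=\{\kappa_i^{-1}\kappa_j,\;\kappa_i\kappa_j^{-1}\mid 0\le i,j\le2\}.
\]
The six quotients of two distinct numbers among $1,2,8$ are pairwise different modulo $11$.
Hence, for $j=1,2$, the only element of $\Gamma$ with the tag of $\kappa_j$ is $\kappa_j$ itself.

Choose positive integers $B$ and $D$ with
\[
B\equiv0,\ D\equiv1\pmod\nu\qquad\text{and}\qquad B\equiv1,\ D\equiv0\pmod{10}.
\]
Conjugation by $g^B$ multiplies $M$ by the tag of $g$.
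The element $g^D$ has tag $1$ and the same $H$-component as $g$.

Define a group word $\gamma$ in the variables $z,g_1,g_2$ as follows.
Start with $z^{10\nu}$.
For each $j\in\{1,2\}$ and each $k\in\{1,\dots,10\}$ other than the tag of $\kappa_j$, replace the current word $v$ by $g_j^{-B}\,v\,g_j^B\,v^{-k}$.
In $K$, the starting value lies in $M$, and each replacement multiplies the value by the scalar $\operatorname{tag}(g_j)-k$.
So $\gamma$ is trivial unless $g_1$ and $g_2$ have the tags of $\kappa_1$ and $\kappa_2$.
If they do and $z\in M$, then $\gamma$ is a non-zero multiple of $z$.

The \emph{laws} are the finitely many commutators $[y^{-1}\gamma y,\,\omega]$, where $\omega$ is one of
\[
\rho(g_1^D,g_2^D)\ \ (\rho\in\Lambda),\qquad x^{D\nu},\qquad (xx')^{-D}x^D(x')^D.
\]
For a group word $w$, the \emph{test} is $T_w=[\gamma,\,w(g_1^D,g_2^D)]$.

\begin{lem}\label{lem:laws}\leavevmode
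\begin{enumerate}[label=(\alph*)]
\item In $K$, every law evaluates to $1$ whenever $g_1,g_2\in\Gamma$.
\item If $w\neq1$ in $H$, then $T_w\neq1$ in $K$ for $g_j=\kappa_j$ and some $z\in M$.
\item Let $w=1$ in $H$. Let $z,g_1,g_2$ be elements of a group $G$ such that the laws evaluate to $1$ for all $x,x',y\in G$. Then $T_w=1$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), if $\gamma\neq1$, then $g_j=\kappa_j$ for $j=1,2$.
Each $\omega$ then lies in the abelian group $M$, and so does $y^{-1}\gamma y$.
For (b), let $z$ be the basis vector of $M$ given by the identity of $H$.
Then $w(g_1^D,g_2^D)=(w,1)$ does not fix $\gamma$.

For (c), let $Z$ be the centralizer of the normal closure of $\gamma$.
It is a normal subgroup that contains all values of the words $\omega$.
In $G/Z$, the map $x\mapsto x^D$ is therefore an endomorphism whose image has exponent dividing $\nu$.
The elements $g_1^D,g_2^D$ of this image satisfy $\Lambda$.
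So $w(g_1^D,g_2^D)\in Z$.
\end{proof}

Next, we use a semigroup to confine $g_1$ and $g_2$ to $\Gamma$.
Let $S=\{0,1,2\}\times K\times\{0,1\}$ be the Rees matrix semigroup with
\[
(i,g,\lambda)(j,h,\mu)=(i,\,g\,p_{\lambda j}\,h,\,\mu),\qquad p_{0j}=1,\qquad p_{1j}=\kappa_j.
\]
It satisfies $x\approx x^{N+1}$.
For an idempotent $e=(i,p_{\mu i}^{-1},\mu)$, identify the group $eSe$ with $K$ through $(i,g,\mu)\mapsto p_{\mu i}\,g$.
If $u$ has last coordinate $\lambda$ and $v$ has first coordinate $j$, multiplying out gives
\begin{equation}\label{eq:cross}
(eue)^{-1}(euve)(eve)^{-1}=p_{\mu i}\,p_{\lambda i}^{-1}\,p_{\lambda j}\,p_{\mu j}^{-1}\in\Gamma.
\end{equation}

Put $\theta=u\,v_1v_2\,z$, a word of four letters, and define
\[
e_0=\theta^N,\qquad e_1=(\theta\,x\,x'y\,\theta)^N.
\]
For $e\in\{e_0,e_1\}$, translate a group word $U$ into a semigroup word $U[e]$ as follows.
Replace $z,x,x',y$ by $eze$, $exe$, $ex'e$, $eye$.
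Replace $g_j$ by $(eue)^{N-1}(euv_je)(ev_je)^{N-1}$, and replace inverses by $(N-1)$th powers.
With one further letter $o$, put
\[
T=T_w[e_0],\qquad b=(e_0\,o\,e_0)^N,\qquad a=T\,b\,T^{N-1}.
\]
Let $\sim_w$ be the semigroup theory generated by the regular identities
\begin{equation}\label{eq:gens}
x\approx x^{N+1},\qquad U[e_1]\approx e_1\ \text{ for each law $U$},\qquad oa\approx ob.
\end{equation}

\begin{lem}\label{lem:reduction}
We have $a\sim_wb$ if and only if $w=1$ in $H$.
\end{lem}

\begin{proof}
Let $w=1$ in $H$.
Work with words over $c(\theta)$ modulo $\sim_w$, and let $G$ be the $\cH$-class of $e_0$.
By Lemma~\ref{lem:absorb}, $G$ consists of the classes of the words $e_0se_0$.
By the same lemma, substituting words over $c(\theta)$ for $x,x',y$ turns $e_1$ into the identity $e_0$ of $G$.
So the translations of $z,g_1,g_2$ satisfy the hypothesis of Lemma~\ref{lem:laws}(c).
Hence $T\sim_we_0$, and $a\sim_wb$ follows.

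Let $w\neq1$ in $H$.
Write $s\doteq t$ if both words are empty, or if $c(s)=c(t)$ and $S$ satisfies $s\approx t$.
Write $s\equiv t$ if $s\doteq t$ and, for each letter of $s$, the prefixes of $s$ and $t$ before its first occurrence are $\doteq$-related.
Words related by $\equiv$ list their letters in the same order of first occurrence.
After a multiplication or a substitution, the first occurrences of a letter thus lie in corresponding factors.
It follows that $\equiv$ is a semigroup theory.

In each identity of~\eqref{eq:gens}, the two sides have a common prefix that contains all their letters.
Moreover, $S$ satisfies these identities.
For the laws, this follows from~\eqref{eq:cross} and Lemma~\ref{lem:laws}(a).
For the last identity, note that both $a$ and $b$ evaluate to the identity of the group $e_0Se_0$.
So $\equiv$ contains $\sim_w$.

The prefixes of $a$ and $b$ before the first $o$ are $Te_0$ and $e_0$.
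Evaluate them in $S$ at $u=(0,1,1)$, $v_j=(j,1,0)$, and $z=(0,m,0)$, where $m\in M$ is the element from Lemma~\ref{lem:laws}(b).
Then $e_0=(0,1,0)$ and $e_0ze_0=m$, and the translation of $g_j$ has the value $\kappa_j$ by~\eqref{eq:cross}.
Hence $Te_0\neq e_0$ in $S$, and $a\not\equiv b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Enumerability follows from Theorem~\ref{thm:regular}(2).

Given $w$, let $\cE'_w$ arise from~\eqref{eq:gens} by prefixing a fresh letter to both sides of each identity.
Let $W$ be the theory generated by $\cE'_w$.
Two words are $W$-equivalent iff they have the same first letter and their remainders are both empty or $\sim_w$-equivalent.
Since $\sim_w$ is regular and completely regular, it has left-linear generators by Theorem~\ref{thm:regular}.
Prefixing a fresh letter to these gives left-linear generators of $W$.
So $W$ yields a BNF.

We show that the finite regular set $\cE_w=\cE'_w\cup\{oa\approx ob\}$ yields a BNF iff $w=1$ in $H$.
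If $w=1$, then $oa\approx ob$ belongs to $W$ by Lemma~\ref{lem:reduction}, so $\cE_w$ generates $W$.

Let $w\neq1$, and consider a word whose first letter occurs only once.
A step using $oa\approx ob$, in either direction, cannot involve the first position, because $o$ is repeated on both sides.
Such a step therefore changes the remainder within its $\sim_w$-class.
The same is true of steps using $\cE'_w$, and the first letter remains unique after either kind of step.
Consequently, every consequence of $\cE_w$ with a linear left-hand side belongs to $W$.
But $oa\approx ob$ does not belong to $W$, by Lemma~\ref{lem:reduction}.
So the theory generated by $\cE_w$ is not left-linear, and it does not yield a BNF by Theorem~\ref{thm:regular}.
\end{proof}

\section{Related work}\label{sec:related}

The closest work is that of F\"urer et al.~\cite{FLST22}.
Their confluence criterion applies to quotients of arbitrary BNFs, including cyclic lists and regular expressions, which are outside our scope.
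It is a sufficient condition whose hypotheses are verified separately for each quotient.
They observed that the relation for distinct lists and for the free idempotent monoid should be oriented so as to duplicate letters, and our relation $\rw$ follows this idea.
The new point is Proposition~\ref{prop:key}, which makes $\rw$ confluent in every regular semigroup theory.
Note that $\rw$ comprises all left-linear consequences of the axioms; we make no claim about the confluence of the axioms themselves as rewrite rules.

\subsection{Weak pullback preservation}

Ad\'amek, Gumm, and Trnkov\'a~\cite{AGT10} characterize weak pullback preservation by dominated presentations.
Couplings are an instance of their notion and correspond to the ancestor terms of Gumm and Freese~\cite{GF21}.
Szawiel and Zawadowski~\cite{SZ12} give a general condition for the functors of regular theories.
These criteria quantify over all valid identities, whereas Theorem~\ref{thm:regular} inspects only the axioms.

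Gumm~\cite{Gum20} characterizes preservation of preimages for free-algebra functors and proves weak preservation of kernel pairs for Mal'cev varieties.
The three-factor word in Lemma~\ref{lem:malcev} is his construction, carried out inside an $\cH$-class.
Gumm and Schr\"oder~\cite{GS01} and Clementino, Hofmann, and Janelidze~\cite{CHJ14} treat weighted sums, which cover the commutative case of Theorem~\ref{thm:monoid}.
Boja\'nczyk, Klin, and Salamanca~\cite{BKS22} note that $xx\approx xxx$ fails to preserve weak pullbacks.
We know of no earlier classification that covers all monoid or all semigroup varieties.

\subsection{Varieties of semigroups}

Analyzing a word through its shortest prefix of full content goes back to Green and Rees~\cite{GR52}.
Passing from a theory to a derived theory of such prefixes, as with $\sim_0$, is central to Pol\'ak's work on completely regular varieties~\cite{Pol85}.
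Lemma~\ref{lem:group} belongs to the theory of varieties of finite degree, developed by Sapir, Sukhanov, Tishchenko, and Volkov; see Vernikov~\cite[Section 3]{Ver10} and, for finite semigroups, Thumm~\cite{Thu25}.

Undecidability of the identities of a finitely based variety is due to Murskii~\cite{Mur68} for semigroups and to Kleiman~\cite{Kle79} for groups.
Our laws follow Kleiman in using words with values in an abelian normal subgroup.
The point of Theorem~\ref{thm:undec} is that such undecidability affects the BNF property of non-empty lists, although by Theorem~\ref{thm:count} it has no effect for lists.

\section{Conclusion}

We have classified the equational quotients of lists and of non-empty lists that are BNFs.
For regular equations on non-empty lists, left-linear axioms are necessary and sufficient.
For lists, the classification reduces the BNF property to a polynomial-time syntactic check.
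For non-empty lists, it gives a complete proof method for regular axioms, and no decision procedure exists.

Our proofs have not been mechanized.
A formalization would allow Isabelle's \texttt{lift\_bnf} command to discharge subdistributivity automatically for every finitely axiomatized quotient of lists that satisfies it.
Example~\ref{ex:limits} shows that the main theorem does not extend to arbitrary signatures.
It remains open which other background theories, besides associativity, make left-linearity sufficient.

\end{document}
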